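\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Capp}{Cap}
\let\wt=\widetilde
\let\ol=\overline
\let\eps=\varepsilon
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{proba}{Problem A}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Characters of lattices in cyclic blocks]{Characters of lattices in blocks with cyclic defect groups: all primes and all sources}
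\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koshitani and Lassueur determined the characters of the trivial source modules in a $p$-block with cyclic defect groups, for odd $p$. We remove the restrictions on both the prime and the source, and give a formula for the character of every indecomposable lattice in such a block. We also compute the Brauer characters of all Brauer quotients of the trivial source modules, and we obtain the trivial source characters of blocks whose defect groups are cyclic modulo a central subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, let $(K,\cO,k)$ be a large enough $p$-modular system for a finite group $G$, and let $\bB$ be a block of $\cO G$ with a cyclic defect group $D$ of order $p^n>1$. Hiss and Lassueur \cite{HL21} classified the trivial source modules in $\bB$. From this classification, Koshitani and Lassueur \cite[Theorem~7.1]{KL20} obtained the characters of their trivial source lifts for odd $p$, and they left the case $p=2$ open. We solve the following wider problem.

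\begin{proba}
For an arbitrary prime $p$, determine the character of every indecomposable $\bB$-lattice from local data attached to its source. For trivial source lattices, determine also the Brauer characters of all Brauer quotients.
\end{proba}

The first part is answered by Theorem~\ref{thm:all}. For trivial sources the answer, Theorem~\ref{thm:main}, is short. Let $D_j\le D$ have order $p^j$ and generator $u_j$. The exceptional characters $\chi_\lambda$ of $\bB$ are indexed by non-trivial linear characters $\lambda$ of $D$; let $\chi_\Lambda$ be their sum. For $1\le i\le n$, let $\Xi_i$ be the sum of those $\chi_\lambda$ for which $\ker\lambda=D_j$ with
\[
j<i\ \text{ and }\ \chi_\Lambda(u_{j+1})>0,\qquad\text{or}\qquad j\ge i\ \text{ and }\ \chi_\Lambda(u_i)<0 .
\]
Then the characters of the trivial source lattices with vertex $D_i$ are
\[
\pi(v)+\Xi_i ,
\]
where $v$ runs over the vertices of the Brauer tree with $v(u_i)>0$, and $\pi(v)$ is the sum of the non-exceptional characters on the path from $v$ to $\chi_\Lambda$. There is one exception: if $i=n$ and $\chi_\Lambda$ has constant sign on $D\setminus\{1\}$, then the character is $v$. For odd $p$ this one formula replaces the list of cases in \cite{KL20}. Theorem~\ref{thm:species} answers the second part of Problem~A. It yields the rows of the trivial source character table of $G$ that belong to $\bB$, in terms of irreducible Brauer characters of the groups $N_G(D_j)$.

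Earlier special cases of the trivial source problem are due to Koshitani and Kunugi \cite{KK10} and, for Scott modules, to Takahashi (see the end of \cite{KL20}). Since \cite{KL20}, trivial source character tables have been computed for particular groups, for instance in \cite{BFL22}, and B\"ohmler \cite{Boe25} has found the trivial source characters for Klein four defect groups. The characters of the lifts of indecomposable $k\otimes\bB$-modules are described by Hiss and Naehrig \cite{HN12}; Theorem~\ref{thm:all} also covers lattices with decomposable reduction.

Several ideas used below come from earlier work. The reduction to the defect group follows \cite{HL21,KL20}. That the relevant endo-permutation module can be read off from the signs of character values was shown for odd $p$ in \cite{HL22}. The isometry $I$ of Section~\ref{sec:all} is modelled on Rouquier's two-term complex \cite{Rou98}, which is also used in \cite{KL20}. The main new step is an exact formula for the projective character by which $I$ differs from the Green correspondence. It makes the classification of modules by paths unnecessary.

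Section~\ref{sec:prelim} collects notation and quoted results. In Sections \ref{sec:local} to \ref{sec:ts} we pass in four steps from $D$ to $G$. Section~\ref{sec:species} treats Brauer quotients. In Section~\ref{sec:central} the result for non-trivial sources is applied to trivial source lattices in blocks whose defect groups are cyclic modulo a central subgroup. General non-cyclic defect groups are not treated.

\section{Notation and quoted results}\label{sec:prelim}

\subsection{General notation}
The ring $\cO$ is a complete discrete valuation ring of characteristic $0$, its residue field $k$ is algebraically closed of characteristic $p$, and its field of fractions $K$ contains enough roots of unity. Modules are finitely generated, and trivial source lattices are indecomposable by convention. A lattice $X$ has character $\chi_X$ and reduction $\ol X$. We write $\chi^\circ$ for the restriction of $\chi$ to $p$-regular elements, $\beta_M$ for the Brauer character of $M$, and $[M:S]$ for a composition multiplicity. The space of homomorphisms factoring through a projective module is denoted by $\PHom$.

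We use two standard facts. If $S$ is simple, then $\dim\PHom(M,S)$ is the multiplicity of the projective cover of $S$ as a direct summand of $M$. A lattice has a non-zero projective summand if and only if its reduction has one.

\subsection{Blocks with cyclic defect groups}\label{ssec:dade}
We keep $\bB$, $D$, $D_j$ and $u_j$ as in the introduction. Fix a maximal $\bB$-Brauer pair on $D$. Its inertial quotient $E$ is cyclic of order $e\mid p-1$. Put $L:=D\rtimes E$, let $\Lambda$ be a set of representatives of the $E$-orbits on $\Irr(D)\setminus\{1\}$, and put $\theta_\lambda:=\Ind_D^L\lambda$.

By Dade \cite{Dad66}, $\Irr(\bB)$ consists of a set $\Irr'(\bB)$ of $e$ non-exceptional characters, which are $p$-rational, and of exceptional characters $\chi_\lambda$ ($\lambda\in\Lambda$). If $|\Lambda|=1$, any character may be declared exceptional. If $p=2$, then $e=1$, there are two $2$-rational characters, and either may be declared non-exceptional. Our results hold for each choice.

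The Brauer tree has the vertices $\Irr'(\bB)\cup\{\chi_\Lambda\}$, and its edges are the simple modules. We call $\chi_\Lambda$ its \emph{root}. For $\chi\in\Irr'(\bB)$, the Brauer character $\chi^\circ$ is the sum of the edges at $\chi$, and each $\chi_\lambda^\circ$ is the sum of the edges at the root. Put $\eps(v):=+1$ if the vertex $v$ has odd distance from the root, and $\eps(v):=-1$ otherwise.

For $1\ne u\in D$, the block of $C_G(u)$ determined by our maximal pair has a unique irreducible Brauer character. Let $d^u(\chi)$ be the corresponding generalised decomposition number. Dade's theorem provides signs $\omega_1,\dots,\omega_n$ and a labelling of the $\chi_\lambda$ such that, for every generator $u$ of $D_j$,
\begin{equation}\label{eq:dade}
d^u(\chi_\lambda)=\omega_j\theta_\lambda(u),\qquad d^u(v)=\eps(v)\omega_j\quad\text{for each vertex }v.
\end{equation}
By Brauer's second main theorem, $v(u_j)$ is a non-zero integer of sign $\eps(v)\omega_j$. So $\omega:=(\omega_1,\dots,\omega_n)$ is given by the character table: $-\omega_j$ is the sign of $\chi_\Lambda(u_j)$.

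\begin{nota}
For $\chi\in\Irr'(\bB)$, let $S(\chi)$ be the edge leading from $\chi$ towards the root. Let $\Phi_\chi$ be the character of its projective cover, which is the sum of the two ends of $S(\chi)$. The \emph{branch} of $\chi$ is the set of vertices whose path to the root contains $\chi$. Its cardinality $r(\chi)$ satisfies $1\le r(\chi)\le e$.
\end{nota}

\subsection{Hooks and Green's walk}\label{ssec:walk}
See \cite{Gre74} and \cite[\S\S3--4]{HL21}. There is a closed walk $(v_t)_{t\in\IZ/2e}$ in the Brauer tree which crosses each edge once in each direction. There are non-projective uniserial modules $H_t$, called \emph{hooks}, with $H_{t+1}=\Omega H_t$ and $\beta_{H_t}=v_t^\circ$, such that the head $S_t$ of $H_t$ is the edge joining $v_t$ to $v_{t+1}$. If $e>1$, every lift of $H_t$ affords $v_t$.

Let $\bb$ be the Brauer correspondent of $\bB$ in $N_1:=N_G(D_1)$. The functor $1_\bB\Ind_{N_1}^G$ is a stable equivalence of Morita type from $\bb$ to $\bB$ which induces the Green correspondence \cite[Chapter~11]{Lin18}. The Green correspondents of the simple $\bb$-modules are hooks.

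\subsection{Modules for $L$}
Let $\eta$ be the linear character of $L/D$ that lifts the action of $E$ on $D/D_{n-1}$. Then $\Irr(L)$ consists of the $\eta^a$ ($a\in\IZ/e$) and the $\theta_\lambda$. We also write $\eta^a$ for the simple $kL$-modules. The indecomposable $kL$-modules are the uniserial modules $U(a,\ell)$, $1\le\ell\le p^n$, with composition factors $\eta^a,\dots,\eta^{a+\ell-1}$ from the top. The module $U(a,\ell)$ is relatively $D_j$-projective if and only if $p^{n-j}\mid\ell$. For $\ell<p^n$ we have $\Omega U(a,\ell)=U(a+\ell,p^n-\ell)$. As $p\equiv1\pmod e$, this gives $\Omega^2\eta^a=\eta^{a+1}$.

\subsection{Endo-permutation lattices and source algebras}\label{ssec:source}
See \cite{Dad78,The95,The07}. Let $W$ be an indecomposable endo-permutation lattice for a $p$-group $P$, with vertex $P$. Then $W^*\otimes W$ is the direct sum of $\cO$ and of lattices with smaller vertices. For $Q\le P$, the indecomposable summands of $\Res_QW$ with vertex $Q$ are all isomorphic to one lattice $W_Q:=\Capp\Res_QW$.

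Let $\Omega_{D_i/D_h}(\cO)$ be the augmentation ideal of $\cO[D_i/D_h]$. For $P=D_i$, every such $W$ has the form
\begin{equation}\label{eq:endo}
\lambda\otimes\Capp\Big(\bigotimes_{h\in J}\Omega_{D_i/D_h}(\cO)\Big),\qquad \lambda\in\Irr(D_i),\quad J\subseteq\{0,\dots,i-1\}.
\end{equation}
For odd $p$, this lattice has determinant $1$ if and only if $\lambda=1$.

We need two structure theorems. A nilpotent block with defect group $P$ has a source algebra $\End_\cO(W)\otimes\cO P$ with $W$ as above \cite{Pui88}. This applies to $\bB$ when $e=1$. If $e>1$, then $\bb$ has a source algebra $\End_\cO(W)\otimes\cO L$, where $W$ is an $\cO D$-lattice as above of determinant $1$ \cite{Lin96}, \cite[Chapter~11]{Lin18}. In both cases the defect group is embedded diagonally.

\section{Step 1: Characters at the level of $D$ and $L$}\label{sec:local}

For odd $p$ the computations of this section are essentially those of \cite[\S\S4--5]{KL20}. We use lifts with rational characters instead of lifts of determinant $1$, and this accommodates $p=2$.

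\begin{nota}
Let $1\le i\le n$ and $\sigma=(\sigma_1,\dots,\sigma_i)\in\{\pm1\}^i$. Put $\sigma_0:=1$ and $\sigma|j:=(\sigma_1,\dots,\sigma_j)$. Let $W_\sigma$ be the lattice \eqref{eq:endo} with $\lambda=1$ and $J=\{h\mid\sigma_h\ne\sigma_{h+1}\}$. Let $\Lambda(\sigma)$ be the set of $\lambda\in\Lambda$ whose kernel $D_j$ satisfies
\[
j<i\ \text{ and }\ \sigma_{j+1}=-1,\qquad\text{or}\qquad j\ge i\ \text{ and }\ \sigma_i=+1 .
\]
Finally, put
\[
\ell(\sigma):=\sum_{h=0}^{i-1}\frac{\sigma_h-\sigma_{h+1}}2\,p^{n-h}+\sigma_ip^{n-i}.
\]
\end{nota}

\begin{lem}\label{lem:W}
Let $\sigma,\tau\in\{\pm1\}^i$.
\begin{enumerate}
\item[\rm(a)] The lattice $W_\sigma$ is a quotient of $\cO D_i$, and its character is
\[
\sum_{h=0}^{i-1}\frac{\sigma_h-\sigma_{h+1}}2\Ind_{D_h}^{D_i}1+\sigma_i\cdot1 .
\]
In particular, its value at every generator of $D_i$ is $\sigma_i$.
\item[\rm(b)] $\Capp\Res_{D_j}W_\sigma\cong W_{\sigma|j}$ for $1\le j\le i$.
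\item[\rm(c)] $\Capp(W_\sigma\otimes W_\tau)\cong W_{\sigma\tau}$. In particular, $W_\sigma^*\cong W_\sigma$ and $\Omega W_\sigma\cong W_{-\sigma}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We show by induction on $|J|$ that the formula holds and that $W_\sigma$ is a quotient of $\cO[D_i/D_h]$, where $h:=\min(J\cup\{i\})$. The case $J=\emptyset$ is clear. Otherwise the lattice $V$ attached to $J\setminus\{h\}$ is a proper quotient of $\cO[D_i/D_h]$. The kernel is the Heller translate of $V$ for the group $D_i/D_h$. It is therefore the non-projective part of $\Omega_{D_i/D_h}(\cO)\otimes V$, which is $W_\sigma$. Its reduction is a submodule of the uniserial module $k[D_i/D_h]$, so it is generated by one element. Its character is $\Ind_{D_h}^{D_i}1-\chi_V$, which gives the formula.

(b) The restriction of $\Omega_{D_i/D_h}(\cO)$ to $D_j$ has cap $\Omega_{D_j/D_h}(\cO)$ if $h<j$, and cap $\cO$ if $h\ge j$.

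(c) The trivial lattice of a non-trivial cyclic $p$-group satisfies $\Omega^2\cO\cong\cO$. Hence $\Omega_{D_i/D_h}(\cO)^{\otimes2}$ has cap $\cO$. The set $J$ of $\sigma\tau$ is the symmetric difference of those of $\sigma$ and $\tau$.
\end{proof}

\begin{prop}\label{prop:Y}
We have $\Ind_{D_i}^LW_\sigma=\bigoplus_{a\in\IZ/e}Y(\sigma,a)$, where $Y(\sigma,a)$ has reduction $U(a,\ell(\sigma))$ and character
\[
\frac{1+\sigma_i}2\,\eta^a+\sum_{\lambda\in\Lambda(\sigma)}\theta_\lambda .
\]
In particular, $\ell(\sigma)=\frac{1+\sigma_i}2+e\,|\Lambda(\sigma)|$ and $0<\ell(\sigma)<p^n$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:W}(a), the lattice $V:=\Ind_{D_i}^DW_\sigma$ has rank $\ell(\sigma)$ and is of the form $\cO D/\mathfrak a$. It is non-zero and not projective. A linear character with kernel $D_j$ occurs in $\Ind_{D_h}^D1$ exactly when $h\le j$. Its multiplicity in $\chi_V$ is therefore a telescoping sum, equal to $(1-\sigma_{j+1})/2$ if $j<i$ and to $(1+\sigma_i)/2$ if $j\ge i$.

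The pure ideal $\mathfrak a$ is determined by $\chi_V$, so it is $E$-stable. Hence $\Ind_D^LV=\bigoplus_aP_a/\mathfrak aP_a$, where $P_a$ is the projective cover of $\eta^a$. Now $\Res_DP_a\cong\cO D$ and $\chi_{P_a}=\eta^a+\sum_\lambda\theta_\lambda$. Thus $P_a/\mathfrak aP_a$ is a lattice of rank $\ell(\sigma)$, and it retains exactly those constituents of $\chi_{P_a}$ that lie over constituents of $\chi_V$. Its reduction is a quotient of $U(a,p^n)$.
\end{proof}

\section{Step 2: A normalised stable equivalence}\label{sec:F}

The next lemma is well known from Puig's work. We include the proof.

\begin{lem}\label{lem:morita}
Let $W$ be an indecomposable endo-permutation $\cO P$-lattice with vertex $P$. Let $Q\le P$, and let $T$ be an indecomposable $\cO Q$-lattice with vertex $Q$.
\begin{enumerate}
\item[\rm(a)] The lattice $W_Q\otimes T$ has exactly one indecomposable summand $W*T$ with vertex $Q$, and $W^**(W*T)\cong T$.
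\item[\rm(b)] Suppose that a block of a group $H$ has defect group $P$ and source algebra $A=\iota\cO H\iota=\End_\cO(W)\otimes\cO\Gamma$, where $\Gamma=P\rtimes E$. Consider the Morita equivalence $\cM Y:=\cO H\iota\otimes_A(W\otimes Y)$. If the $\cO\Gamma$-lattice $Y$ has vertex $Q$ and source $T$, then $\cM Y$ has vertex $Q$ and source $W*T$.
\end{enumerate}
The same holds over $k$.
\end{lem}

\begin{proof}
(a) The lattice $W_Q^*\otimes W_Q\otimes T$ is the sum of $T$ and of lattices with smaller vertices. Likewise, if $T'$ has vertex $Q$, then $W_Q^*\otimes T'$ has a summand with vertex $Q$. So $W_Q\otimes T$ has exactly one such summand, and the last claim follows.

(b) For an $\cO Q$-lattice $V$ we have $A\otimes_{\cO Q}V\cong W\otimes\Ind_Q^\Gamma(W^*\otimes V)$. Hence $\cM\Ind_Q^\Gamma(W^*\otimes V)$ is a summand of $\Ind_Q^HV$. Taking $V=W\otimes T$ shows that $\cM Y$ is relatively $Q$-projective. Moreover, $W*T$ is a summand of $\Res_Q(W\otimes Y)=\Res_Q(\iota\cM Y)$, and hence of $\Res_Q\cM Y$. These two facts prove the claim.
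\end{proof}

For a functor $F$, we write $F_0Y$ for the module obtained from $FY$ by deleting its projective summands.

\begin{prop}\label{prop:F}
There is a stable equivalence of Morita type $F$ from $\cO L$ to $\bB$ with the following properties.
\begin{enumerate}
\item[\rm(a)] If a lattice $Y$ has vertex $D_i\ne1$ and source $T$, then $F_0Y$ has vertex $D_i$ and source $W_\omega*T$. Also, $F_0$ preserves the vertices of non-projective indecomposable $kL$-modules.
\item[\rm(b)] $d^u(\chi_{FY})=\omega_j\chi_Y(u)$ for every lattice $Y$ and every generator $u$ of $D_j\neq1$.
\item[\rm(c)] Green's walk can be numbered so that $F_0(\eta^a)=H_{2a}$ and $\eps(v_t)=(-1)^t$.
\end{enumerate}
\end{prop}

\begin{proof}
Use the source algebra of $\bB$ if $e=1$ and that of $\bb$ if $e>1$, chosen compatibly with our maximal Brauer pair. In the first case, twisting $W$ by a linear character does not change the interior algebra $\End_\cO(W)\otimes\cO D$ up to isomorphism. So in both cases we may assume that $W=W_\sigma$ for some $\sigma\in\{\pm1\}^n$. Put $F:=\cM$ if $e=1$, and $F:=1_\bB\Ind_{N_1}^G\circ\cM$ if $e>1$. Then (a) holds with $\sigma$ in place of $\omega$, by Lemma~\ref{lem:morita} and the Green correspondence.

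We check (b) with $\sigma$ in place of $\omega$. By Puig's formula \cite[\S43]{The95}, $d^u(\chi_{\cM Y})$ is the trace of $u$ on $f(W\otimes Y)$, where $f$ is a local primitive idempotent of $A^{D_j}$. Let $f'\in\End_{\cO D_j}(W)$ be a projection onto one copy of $W_{\sigma|j}$. The Brauer quotient of $(f'\otimes1)A(f'\otimes1)$ at $D_j$ is $kC_L(D_j)=kD$, which is a local algebra. So $f'\otimes1$ is the sum of one local primitive idempotent and of non-local ones, and the latter contribute $0$ to the trace. By Lemma~\ref{lem:W}(a), the trace is $\sigma_j\chi_Y(u)$. For $e>1$ this carries over to $G$ by Brauer's second main theorem, since $C_G(u)\le N_1$ and $1_\bb\Res_{N_1}FY$ is the sum of $\cM Y$ and a projective lattice.

It remains to normalise. If $e=1$, then $\chi_{F\cO}$ is irreducible, and it is $p$-rational because its generalised decomposition numbers are $\pm1$. For odd $p$ it is thus the non-exceptional character. For $p=2$, twisting $W$ by the character of order $2$ changes $\sigma_n$ and exchanges the two $2$-rational characters. So again we may assume that $\chi_{F\cO}$ is non-exceptional.

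If $e>1$, then $F_0(k)$ is a hook, and $F_0\cO$ affords a vertex $v$. If $\eps(v)=-1$, replace $F$ by $F(\Omega\cO\otimes-)$. This replaces $v$ by a neighbour, and it replaces $\sigma$ by $-\sigma$ in (a) and (b), by Lemma~\ref{lem:W}(c).

In all cases $F_0\cO$ now reduces to a hook, which we call $H_0$, and it affords a vertex $v_0$ with $\eps(v_0)=1$. Comparing $d^u(v_0)=\sigma_j$ with \eqref{eq:dade} gives $\sigma=\omega$. Finally, $F_0(\eta^a)=F_0(\Omega^{2a}k)=H_{2a}$.
\end{proof}

We fix $F$ and this numbering. Let $F^*$ be the adjoint of $F$; it is exact and preserves projective modules.

\section{Step 3: Characters of arbitrary lattices}\label{sec:all}

\begin{nota}
Green's walk crosses each edge once at an even step and once at an odd step. For $\chi\in\Irr'(\bB)$, define $a(\chi)\in\IZ/e$ by $S_{2a(\chi)-1}=S(\chi)$. Then $\chi\mapsto a(\chi)$ is a bijection. Define an isometry $I:\IZ\Irr(L)\to\IZ\Irr(\bB)$ by
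\[
I(\eta^{a(\chi)}):=\eps(\chi)\chi,\qquad I(\theta_\lambda):=\chi_\lambda .
\]
For a $kL$-module $M$, put
\[
c_\chi(M):=\begin{cases}
\phantom{-}[\,M/\rad^{r(\chi)}M:\eta^{a(\chi)}]&\text{if }\eps(\chi)=-1,\\[2pt]
-[\,\rad^{p^n-r(\chi)}M:\eta^{a(\chi)}]&\text{if }\eps(\chi)=+1.
\end{cases}
\]
\end{nota}

We first locate the simple modules. The result is classical (compare \cite{Gre74,BC02}), but we need it in our normalisation.

\begin{lem}\label{lem:simple}
The non-projective part $U_\chi$ of $F^*S(\chi)$ is $U(a(\chi),r(\chi))$ if $\eps(\chi)=+1$, and $U(a(\chi),p^n-r(\chi))$ if $\eps(\chi)=-1$.
\end{lem}

\begin{proof}
A non-zero map between a simple module and a non-projective indecomposable module, in either direction, does not factor through a projective module. Hence $\Hom(U_\chi,\eta^a)\cong\Hom(S(\chi),H_{2a})$. The socle of $H_{2a}=\Omega H_{2a-1}$ is $S_{2a-1}$. So $U_\chi$ has head $\eta^{a(\chi)}$.

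The rule $\nu(\beta_M):=\dim F^*M \bmod p^n$ defines a homomorphism on the group of virtual Brauer characters of $\bB$. Up to projective summands, $F^*H_t$ is $\Omega^tk$. Thus $\nu(v_t^\circ)=(-1)^t=\eps(v_t)$ for all $t$. Now sum $\eps(\psi)\psi^\circ$ over the branch of $\chi$. All edges except $S(\chi)$ cancel, so the sum is $\eps(\chi)\beta_{S(\chi)}$. Applying $\nu$ gives $\dim U_\chi\equiv\eps(\chi)r(\chi)\pmod{p^n}$. Since $0<\dim U_\chi<p^n$ and $0<r(\chi)<p^n$, the claim follows.
\end{proof}

\begin{thm}\label{thm:all}
Let $p$ be any prime.
\begin{enumerate}
\item[\rm(a)] For every $\cO L$-lattice $Y$,
\begin{equation}\label{eq:all}
\chi_{F_0Y}=I(\chi_Y)+\sum_{\chi\in\Irr'(\bB)}c_\chi(\ol Y)\,\Phi_\chi .
\end{equation}
\item[\rm(b)] Let $V$ be an indecomposable $\cO D_i$-lattice with vertex $D_i\ne1$. Put $T:=W_\omega*V$, and let $E_T$ be the stabiliser of $T$ in $E$. Then $T$ extends to $D_i\rtimes E_T$. For each extension $\wt T$, put $Y:=\Ind_{D_i\rtimes E_T}^L\wt T$. Then $F_0Y$ is indecomposable with vertex $D_i$ and source $V$. Every non-projective indecomposable $\bB$-lattice arises in this way, so its character is given by \eqref{eq:all}.
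\end{enumerate}
\end{thm}

\begin{proof}
(a) By \eqref{eq:dade} we have $d^u(I(\theta))=\omega_j\theta(u)$ for all $\theta\in\Irr(L)$ and all generators $u$ of $D_j\ne1$. Projective characters vanish on $p$-singular elements. Hence, by Proposition~\ref{prop:F}(b) and Brauer's second main theorem, the two sides of \eqref{eq:all} agree on $p$-singular elements.

The reduction of $F_0Y$ is $F_0\ol Y$. It therefore remains to show that
\[
\gamma(M):=\beta_{F_0M}-\sum_\chi c_\chi(M)\Phi_\chi^\circ
\]
satisfies $\gamma(\ol Y)=I(\chi_Y)^\circ$.

We claim that $\gamma$ is additive on short exact sequences of $kL$-modules. Write $F^*S(\chi)=U_\chi\oplus Q_\chi$ with $Q_\chi$ projective. The multiplicity of the projective cover of $S(\chi)$ as a summand of $FM$ is
\[
\dim\PHom(FM,S(\chi))=\dim\PHom(M,U_\chi)+\dim\Hom(M,Q_\chi).
\]
The last term is additive because $Q_\chi$ is injective, and $\beta_{FM}$ is additive because $F$ is exact. Therefore
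\begin{equation}\label{eq:add}
\beta_{F_0M}+\sum_\chi\dim\PHom(M,U_\chi)\,\Phi^\circ_\chi\quad\text{is additive in }M.
\end{equation}
The projective cover $R:=U(b,p^n)$ of $U(b,\ell)$ is also the injective hull of $\eta^b$. A map $M\to R$ has image in $\rad^\ell R$ if and only if it vanishes on $\rad^{p^n-\ell}M$. Hence
\[
\dim\PHom(M,U(b,\ell))=[M:\eta^b]-[M/\rad^{p^n-\ell}M:\eta^b]=[\rad^{p^n-\ell}M:\eta^b].
\]
By Lemma~\ref{lem:simple}, $\dim\PHom(M,U_\chi)$ thus equals $-c_\chi(M)$ if $\eps(\chi)=+1$, and $[M:\eta^{a(\chi)}]-c_\chi(M)$ if $\eps(\chi)=-1$. Together with \eqref{eq:add}, this proves the claim.

Next we evaluate $\gamma$ on $M=\eta^{a(\psi)}$, for which $\beta_{F_0M}=v_{2a(\psi)}^\circ$. If $\eps(\psi)=+1$, then $v_{2a(\psi)}=\psi$ and all $c_\chi(M)$ vanish. If $\eps(\psi)=-1$, then $v_{2a(\psi)}=\Phi_\psi-\psi$, we have $c_\psi(M)=1$, and the other $c_\chi(M)$ vanish. In both cases $\gamma(M)=\eps(\psi)\psi^\circ=I(\eta^{a(\psi)})^\circ$.

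Finally, $\theta_\lambda$ reduces to $\sum_a\eta^a$. On this sum $\gamma$ takes the value $\sum_{\psi\in\Irr'(\bB)}\eps(\psi)\psi^\circ$. Here only the edges at the root survive, so the value is $\chi_\lambda^\circ=I(\theta_\lambda)^\circ$. This proves (a).

(b) Let $x$ generate $E_T$, of order $f$. Choose an $\cO$-automorphism $\varphi$ of $T$ with $\varphi u\varphi^{-1}=xux^{-1}$ on $T$ for all $u\in D_i$. The commutative subalgebra $\cO[\varphi^f]$ of $\End_{\cO D_i}(T)$ is local with residue field $k$. As $p\nmid f$, Hensel's lemma provides an $f$-th root $\rho$ of $\varphi^f$ in it. Letting $x$ act as $\varphi\rho^{-1}$ extends $T$.

The restriction of $Y$ to $D$ is the sum of the lattices $\Ind_{D_i}^D({}^yT)$ for $y\in E/E_T$. They are indecomposable by Green's theorem, pairwise non-isomorphic, and permuted transitively by $E$. So $Y$ is indecomposable, with vertex $D_i$ and source $T$. Moreover, $\Ind_{D_i}^LT$ is the direct sum of the lattices induced from the extensions $\wt T\otimes\mu$, $\mu\in\Irr(E_T)$. Hence every $\cO L$-lattice with vertex $D_i$ and source $T$ has the form $Y$. Now apply Proposition~\ref{prop:F}(a), noting that $W_\omega*-$ is an involution by Lemmas \ref{lem:W}(c) and \ref{lem:morita}(a).
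\end{proof}

\section{Step 4: Characters of the trivial source lattices}\label{sec:ts}

Let $\sigma\in\{\pm1\}^i$ and put $\Xi(\sigma):=\sum_{\lambda\in\Lambda(\sigma)}\chi_\lambda$. For each of the $e$ positions $t\in\IZ/2e$ with $\eps(v_t)=\sigma_i$, put
\[
X(\sigma,t):=F_0Y(\sigma,a),\qquad\text{where }t\in\{2a-1,2a\}.
\]
Recall that $\pi(v)$ is the sum of the non-exceptional characters on the path from $v$ to the root, including $v$ if it is non-exceptional. In particular, $\pi(\chi_\Lambda)=0$.

\begin{prop}\label{prop:X}
If $i=n$ and $\sigma_1=\dots=\sigma_n$, then $X(\sigma,t)$ affords $v_t$. In all other cases it affords $\pi(v_t)+\Xi(\sigma)$.
\end{prop}

\begin{proof}
Put $\ell:=\ell(\sigma)$, and suppose first that $e\le\ell\le p^n-e$. Let $M:=U(a,\ell)$. Since $r(\chi)\le e$, we have $c_\chi(M)=0$ whenever $\eps(\chi)=+1$.

Let $\eps(\chi)=-1$. Then $c_\chi(M)$ is $1$ if $a\in\{a(\chi)-r(\chi)+1,\dots,a(\chi)\}$, and $0$ otherwise. The walk leaves the branch of $\chi$ at step $2a(\chi)-1$, having crossed each of its $r(\chi)-1$ inner edges twice. So it lies in this branch exactly at the positions $2a(\chi)-1-s$ with $0\le s\le2r(\chi)-2$. Therefore $c_\chi(M)=1$ if and only if $\chi$ lies on the path from $v_{2a-1}$ to the root. This path has even length, and the corresponding $\Phi_\chi$ pair off its non-exceptional vertices. Thus
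\[
\sum_\chi c_\chi(M)\Phi_\chi=\pi(v_{2a-1}).
\]
By Theorem~\ref{thm:all}(a) and Proposition~\ref{prop:Y}, the character of $X(\sigma,t)$ is
\[
\tfrac{1+\sigma_i}2\,I(\eta^a)+\Xi(\sigma)+\pi(v_{2a-1}).
\]
If $\sigma_i=-1$, this is $\pi(v_t)+\Xi(\sigma)$. If $\sigma_i=+1$, let $\psi$ be the end of $S_{2a-1}$ farther from the root. Then $I(\eta^a)=\eps(\psi)\psi=\pi(v_{2a})-\pi(v_{2a-1})$, and we again obtain $\pi(v_t)+\Xi(\sigma)$.

If $e=1$, this covers all cases. For $i=n$ and constant $\sigma$ the result is then $v_t$, because $\Lambda(\sigma)$ is $\emptyset$ if $\sigma_n=+1$ and $\Lambda$ if $\sigma_n=-1$.

Let $e>1$. By Proposition~\ref{prop:Y}, $\ell\equiv0$ or $1\pmod e$, so the only remaining values are $\ell=1$ and $\ell=p^n-1$. They occur when $\sigma_i=+1$ and $\Lambda(\sigma)=\emptyset$, and when $\sigma_i=-1$ and $\Lambda(\sigma)=\Lambda$. By the definition of $\Lambda(\sigma)$, this happens precisely when $i=n$ and $\sigma$ is constant. Then $M$ is $\eta^a$ or $\Omega\eta^{a-1}$, respectively. So $X(\sigma,t)$ lifts $H_t$ and affords $v_t$.
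\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be any prime and let $1\le i\le n$. The trivial source $\bB$-lattices with vertex $D_i$ are the $e$ pairwise non-isomorphic lattices $X_{i,t}:=X(\omega|i,t)$, where $t\in\IZ/2e$ satisfies $v_t(u_i)>0$. With $\Xi_i:=\Xi(\omega|i)$, their characters are
\[
\chi_{X_{i,t}}=\begin{cases}
v_t&\text{if }i=n\text{ and }\omega_1=\dots=\omega_n,\\
\pi(v_t)+\Xi_i&\text{otherwise.}
\end{cases}
\]
In particular, let $p=2$, let $\chi_0$ be the chosen non-exceptional character, and let $\omega_j$ be the sign of $\chi_0(u_j)$. Then the unique trivial source lattice with vertex $D_i$ affords $\frac{1+\omega_i}2\chi_0+\Xi_i$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:F}(a), the lattice $F_0Y$ has vertex $D_i$ and trivial source if and only if $Y$ has vertex $D_i$ and source $W_{\omega|i}$. These $Y$ are the $Y(\omega|i,a)$, which have pairwise non-isomorphic reductions. By \S\ref{ssec:dade}, the condition $\eps(v_t)=\omega_i$ means that $v_t(u_i)>0$. Now apply Proposition~\ref{prop:X} and its proof for $e=1$.
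\end{proof}

Since $-\omega_j$ is the sign of $\chi_\Lambda(u_j)$, this is the statement in the introduction. The planar embedding of the tree plays no role: a vertex occurs as $v_t$ as often as its valency indicates.

The other endo-permutation sources are equally explicit. The lattices $X(\omega|i\cdot\tau,t)$ have source $W_\tau$, and the twists by linear characters are covered by the next result.

\begin{cor}\label{cor:twist}
For $\sigma\in\{\pm1\}^i$ and $\lambda\in\Irr(D_i)$, the lattice $F_0\Ind_{D_i}^L(\lambda\otimes W_\sigma)$ affords
\[
\xi(\sigma,\lambda):=\sum_{t\,:\,\eps(v_t)=\sigma_i}\chi_{X(\sigma,t)}+I\big(\Ind_{D_i}^L((\lambda-1)\chi_{W_\sigma})\big).
\]
If $\lambda\ne1$, it is indecomposable with source $\lambda\otimes W_{\omega|i\cdot\sigma}$.
\end{cor}

\begin{proof}
The reduction of $\Ind_{D_i}^L(\lambda\otimes W_\sigma)$ does not depend on $\lambda$, so the formula follows from \eqref{eq:all}. If $\lambda\ne1$ and $e>1$, then $\lambda\otimes W_\sigma$ has non-trivial determinant, and hence trivial stabiliser in $E$. So Theorem~\ref{thm:all}(b) applies with $E_T=1$, as it also does when $e=1$.
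\end{proof}

\begin{rem}
For odd $p$, our $\Xi_i$ is the character $\Xi(W,i)$ of \cite[Theorem~7.1]{KL20} if $\omega_1=+1$, and it is $\chi_\Lambda-\Xi(W,i)$ if $\omega_1=-1$. The symbol $\ol{\Xi(W,i)}$ in that theorem must be read as this complement, as in its proof. The alternating sum displayed for it in the arXiv version equals the complement only when $t(i)$ is odd.
\end{rem}

\begin{rem}
Let $G=\mathrm{SL}_2(8)$ and $p=3$. The principal block has the tree $1$ --- $\mathrm{St}$ --- $\chi_\Lambda$, with four exceptional characters of degree $7$, and $\omega=(-1,-1)$. The vertex $D$ gives the characters $1$ and $\chi_\Lambda$. The vertex $D_1$ gives $1+\mathrm{St}+\Xi_1$ and $\Xi_1$, of degrees $30$ and $21$, where $\Xi_1$ is the sum of the three $\chi_\lambda$ with $\lambda$ faithful.
\end{rem}

\section{Brauer quotients of the trivial source modules}\label{sec:species}

Write $M(Q)$ for the Brauer quotient of $M$ at $Q$. By \cite{Bro85}, the map $M\mapsto M(D_j)$ is a bijection from the trivial source $kG$-modules with vertex $D_j$ to the projective indecomposable $k[N_G(D_j)/D_j]$-modules. For $1\le j\le n$ and $v_s(u_j)>0$, let $\varphi_{j,s}$ be the Brauer character of the head of $\ol X_{j,s}(D_j)$. The module $\ol X_{i,t}(Q)$ vanishes unless $Q$ is conjugate to some $D_j$ with $j\le i$, and Theorem~\ref{thm:main} covers $j=0$. The remaining cases are as follows.

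\begin{thm}\label{thm:species}
Let $p$ be any prime and let $1\le j\le i\le n$. Put $\delta:=(1+\omega_i\omega_j)/2$ and
\[
\ell_{ij}:=\omega_j\Big(\sum_{h=j}^{i-1}\frac{\omega_h-\omega_{h+1}}2\,p^{n-h}+\omega_ip^{n-i}\Big).
\]
Then the Brauer character of $\ol X_{i,t}(D_j)$ is
\[
\frac{\ell_{ij}-\delta}e\sum_{s\,:\,v_s(u_j)>0}\varphi_{j,s}\;+\;\delta\,\varphi_{j,t},
\]
where the last term is omitted if $\delta=0$.
\end{thm}

\begin{proof}
We have $\ell_{ij}=\ell(\sigma)$, where $\sigma_h=1$ for $h\le j$ and $\sigma_h=\omega_j\omega_h$ for $j\le h\le i$. Every $\lambda\in\Lambda(\sigma)$ is trivial on $D_j$. So Proposition~\ref{prop:Y} gives
\begin{equation}\label{eq:lij}
1\le\ell_{ij}\le p^{n-j},\qquad\ell_{ij}\equiv\delta\pmod e .
\end{equation}

Let $M$ be a trivial source $kG$-module with vertex $D_j$, and put $M':=\ol X_{i,t}$. The Brauer construction gives a surjection
\[
\Hom_{kG}(M,M')\longrightarrow\Hom_{kN_G(D_j)}(M(D_j),M'(D_j)),
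\]
whose kernel consists of the maps that factor through a relatively $D_{j-1}$-projective module; see \cite{Bro85} and \cite[\S2]{KeL25}. The dimension of the target is the multiplicity of the head of $M(D_j)$ in $M'(D_j)$. It vanishes unless $M$ lies in $\bB$, so let $M=\ol X_{j,s}$.

By Proposition~\ref{prop:F}(a), we may compute the quotient space over $kL$. There $M$ and $M'$ become $U(a,x)$ and $U(b,y)$, where $s\in\{2a-1,2a\}$, $t\in\{2b-1,2b\}$, $x=\ell(\omega|j)$ and $y=\ell(\omega|i)$. Put $q:=p^{n-j+1}$. The definition of $\ell(\sigma)$ shows that
\[
x=R+\omega_jp^{n-j},\qquad y=R+\omega_j\ell_{ij}
\]
for one and the same multiple $R$ of $q$. By \eqref{eq:lij}, both $x$ and $y$ lie strictly between two consecutive multiples $R_-<R_+$ of $q$, and $0\le R_-<R_+\le p^n$.

The possible lengths of the image of a non-zero map $U(a,x)\to U(b,y)$ are the integers $h$ with $1\le h\le\min(x,y)$ and $y-h\equiv a-b\pmod e$. Choosing one map for each such $h$ gives a basis of the space of homomorphisms. We claim that the maps factoring through a relatively $D_{j-1}$-projective module are those whose image has length at most
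\[
h_0:=\max(R_-,\;x+y-R_+).
\]
Indeed, the relevant indecomposable modules have a length $z$ divisible by $q$. A non-zero map through such a module has image of length at most $\min(z,x+y-z)\le h_0$. Conversely, let $h\le h_0$ be a possible length. If $h\le R_-$, it is realised by a map through $U(a,R_-)$. If $h\le x+y-R_+$, it is realised by mapping $U(a,x)$ onto the submodule of length $h+R_+-y$ of $U(b,R_+)$, and then projecting onto $U(b,y)$. This proves the claim.

We now count the possible $h>h_0$, using \eqref{eq:lij}. If $\omega_j=+1$, then $h_0=R$ and $y\le x$, so $y-h$ ranges over $[0,\ell_{ij}-1]$. If $\omega_j=-1$, then $h_0=x-\ell_{ij}$ and $x\le y$, so $y-h$ ranges over $[p^{n-j}-\ell_{ij},p^{n-j}-1]$. In both cases we count the integers congruent to $a-b$ modulo $e$ among $\ell_{ij}$ consecutive integers, the first or the last of which is divisible by $e$. Their number is $(\ell_{ij}-\delta)/e$, increased by $\delta$ if $a=b$. When $\delta=1$, the positions $s$ and $t$ have the same parity, so $a=b$ means $s=t$.
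\end{proof}

\section{Defect groups that are cyclic modulo a central subgroup}\label{sec:central}

Let $Z$ be a central $p$-subgroup of a finite group $\wt G$ with $\wt G/Z=G$, and let $\wt\bB$ be the block of $\cO\wt G$ that dominates $\bB$. It has a defect group $P$ with $P/Z=D$, so $P$ is abelian, and its inertial quotient is $E$. A trivial source lattice with vertex $Q$ is inflated from $\wt G/(Q\cap Z)$. It therefore suffices to treat vertices with $Q\cap Z=1$.

If $e=1$, then $\wt\bB$ is nilpotent and the answer is immediate. By Lemma~\ref{lem:morita}, the trivial source lattices are the $\cM\Ind_Q^P(W_Q^*)$ with $Q\le P$. The group $Z$ acts on $W$ by scalars. After a twist, $W$ is thus inflated from some $W_\sigma$, and Lemma~\ref{lem:W} gives the characters of the $W_Q$.

Let $e>1$. Coprime action gives $P=[P,E]\times Z$, and we identify $[P,E]$ with $D$. By Puig's theorem on hyperfocal subalgebras \cite{Pui00}, a source algebra $\wt A$ of $\wt\bB$ has the form $\bigoplus_{z\in Z}Az$, where $A$ is a unitary subalgebra containing the image of $D$. Thus $\wt A\cong A\otimes\cO Z$. The image of $\wt A$ in $\bB$ is isomorphic to $A$. It is a source algebra of $\bB$, since $A^D$ is local and $A(D)\neq0$. So $\wt\bB$ is source algebra equivalent to the block $\bB\otimes\cO Z$ of $G\times Z$. Accordingly, we label its irreducible characters as $\chi\times\mu$, with $\chi\in\Irr(\bB)$ and $\mu\in\Irr(Z)$.

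\begin{thm}\label{thm:central}
Let $e>1$. Under this equivalence, the trivial source $\wt\bB$-lattices whose vertices meet $Z$ trivially are the following.
\begin{enumerate}
\item[\rm(a)] The lattices $X\otimes\cO Z$, where $X$ is a trivial source $\bB$-lattice.
\item[\rm(b)] One lattice for each $1\le i\le n$ and each $E$-orbit of non-trivial homomorphisms $f:D_i\to Z$. Its vertex is the graph of $f$, and its character is
\[
\sum_{\mu\in\Irr(Z)}\xi\big(\omega|i,\;(\mu\circ f)^{-1}\big)\times\mu .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Source algebra equivalences preserve trivial source lattices and their vertices, so we may assume that $\wt G=G\times Z$. The projective lattices fall under (a). A subgroup $Q\ne1$ of $D\times Z$ with $Q\cap Z=1$ is the graph of a homomorphism $f:D_i\to Z$ with $i\ge1$. We identify it with $D_i$.

We have $Q\cap{}^gQ=1$ for $g\notin N_1\times Z$. So the lattice induced from a Green correspondent in $N_1\times Z$ with vertex $Q$ has only projective error terms. Lemma~\ref{lem:morita} applies to $\bb\otimes\cO Z$ with $\Gamma=L\times Z$. Moreover, if an $\cO[L\times Z]$-lattice $Y$ is free over $\cO Z$, then $\Omega\cO\otimes Y$ is $\Omega Y$ up to projective summands, where $\Omega\cO$ is inflated from $L$. Hence, as in Proposition~\ref{prop:F}(a), the lattices we seek correspond bijectively to the indecomposable $\cO[L\times Z]$-lattices $Y$ with a vertex $Q$ as above and source $W_{\omega|i}$. The lattice $M$ corresponding to $Y$ is the non-projective part of $FY$, on which $Z$ acts by functoriality.

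If $f=1$, then $Y=Y(\omega|i,a)\otimes\cO Z$, which gives (a). If $f\ne1$, then the $e$ conjugates of $Q$ under $E$ are distinct. As in the proof of Theorem~\ref{thm:all}(b), the lattice $\Ind_Q^{L\times Z}W_{\omega|i}$ is then indecomposable, so it equals $Y$.

For $\mu\in\Irr(Z)$, write $M_\mu:=M\otimes_{\cO Z}\cO_\mu$. As $M$ is free over $\cO Z$, this is a lattice, and $\chi_M=\sum_\mu\chi_{M_\mu}\times\mu$. Further,
\[
Y_\mu\cong\Ind_{D_i}^L\big((\mu\circ f)^{-1}\otimes W_{\omega|i}\big),
\]
and $FY_\mu$ is the sum of $M_\mu$ and a projective lattice. By Corollary~\ref{cor:twist}, it remains to show that $M_\mu$ has no non-zero projective summand.

Put $\hat z:=\sum_{z\in Z}z$. The reduction of $M_\mu$ is $\ol M/\rad(kZ)\ol M\cong\hat z\ol M$. Suppose that it has a projective summand $R\ne0$. The resulting surjection $\hat z\ol M\to R\cong\hat z(R\otimes kZ)$ extends to a homomorphism $\ol M\to R\otimes kZ$, because the target is injective. This homomorphism is surjective modulo $\rad(kZ)$, hence surjective. So $M$ has a non-zero projective summand, a contradiction.
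\end{proof}

\begin{thebibliography}{BFL22}

\bibitem[BC02]{BC02} F.~M. Bleher and T.~Chinburg, \emph{Locations of modules for Brauer tree algebras}, J. Pure Appl. Algebra \textbf{169} (2002).

\bibitem[B\"oh25]{Boe25} B.~B\"ohmler, \emph{Trivial source characters in blocks of domestic representation type}, arXiv:2503.21703.

\bibitem[BFL22]{BFL22} B.~B\"ohmler, N.~Farrell and C.~Lassueur, \emph{Trivial source character tables of $\mathrm{SL}_2(q)$}, arXiv:2107.06241.

\bibitem[Bro85]{Bro85} M.~Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. \textbf{93} (1985).

\bibitem[Dad66]{Dad66} E.~C. Dade, \emph{Blocks with cyclic defect groups}, Ann. of Math. \textbf{84} (1966).

\bibitem[Dad78]{Dad78} E.~C. Dade, \emph{Endo-permutation modules over $p$-groups, I, II}, Ann. of Math. \textbf{107} and \textbf{108} (1978).

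\bibitem[Gre74]{Gre74} J.~A. Green, \emph{Walking around the Brauer tree}, J. Austral. Math. Soc. \textbf{17} (1974).

\bibitem[HL21]{HL21} G.~Hiss and C.~Lassueur, \emph{The classification of the trivial source modules in blocks with cyclic defect groups}, arXiv:1908.07833.

\bibitem[HL22]{HL22} G.~Hiss and C.~Lassueur, \emph{On the source algebra equivalence class of blocks with cyclic defect groups, I}, arXiv:2205.00958.

\bibitem[HN12]{HN12} G.~Hiss and N.~Naehrig, \emph{The indecomposable liftable modules in cyclic blocks}, Arch. Math. \textbf{99} (2012).

\bibitem[KeL25]{KeL25} R.~Kessar and M.~Linckelmann, \emph{The source permutation module of a block of a finite group algebra}, arXiv:2507.15125.

\bibitem[KK10]{KK10} S.~Koshitani and N.~Kunugi, \emph{Trivial source modules in blocks with cyclic defect groups}, Math. Z. \textbf{265} (2010).

\bibitem[KL20]{KL20} S.~Koshitani and C.~Lassueur, \emph{Trivial source characters in blocks with cyclic defect groups}, arXiv:2003.05243.

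\bibitem[Lin96]{Lin96} M.~Linckelmann, \emph{The isomorphism problem for cyclic blocks and their source algebras}, Invent. Math. \textbf{125} (1996).

\bibitem[Lin18]{Lin18} M.~Linckelmann, \emph{The block theory of finite group algebras, Vol.~II}, Cambridge University Press, 2018.

\bibitem[Pui88]{Pui88} L.~Puig, \emph{Nilpotent blocks and their source algebras}, Invent. Math. \textbf{93} (1988).

\bibitem[Pui00]{Pui00} L.~Puig, \emph{The hyperfocal subalgebra of a block}, Invent. Math. \textbf{141} (2000).

\bibitem[Rou98]{Rou98} R.~Rouquier, \emph{The derived category of blocks with cyclic defect groups}, in: Derived equivalences for group rings, Lecture Notes in Math. 1685, Springer, 1998.

\bibitem[Th\'e95]{The95} J.~Th\'evenaz, \emph{$G$-algebras and modular representation theory}, Oxford University Press, 1995.

\bibitem[Th\'e07]{The07} J.~Th\'evenaz, \emph{Endo-permutation modules, a guided tour}, in: Group representation theory, EPFL Press, 2007.

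\end{thebibliography}

\end{document}
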